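\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{\huge Multivalued Versus Binary\\ Forbidden Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}{\medskip
\noindent{\scshape Proof:}}{\hfill $\Box$\medskip\par}
\newcommand{\forb}{\mathsf{forb}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\maketitle
\begin{abstract}
F\"uredi and Sali proved that a $k$-ary code has polynomial size once a configuration is
forbidden on every pair of symbols. They asked whether the largest such code is, in order of
magnitude, a product of extremal binary codes. We prove a positive and a negative result
about this reduction to two symbols.

Suppose first that only the pair $\{0,1\}$ permits unbounded growth. We show that the code
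then has a projection containing at least $|\C|/(\log n)^{O(1)}$ distinct 0-1 vectors. Hence
the $k$-ary and the binary extremal functions agree up to a polylogarithmic factor, for every
family of forbidden 0-1 matrices. Up to that factor, this solves a problem of Anstee, Dawson,
Lu and Sali.

In general the reduction fails by a constant factor in the exponent. For infinitely many $p$
we construct a finite family of simple matrices without constant columns whose binary extremal
function is $\Theta(n^p)$, while for every $k\ge3$ a $k$-ary code avoiding it on all pairs of
symbols can have $\Omega\big(n^{(1+c)p\binom k2}\big)$ words. Here $c>0$ is absolute.
\end{abstract}

\section{Introduction}
We write $[n]=\{1,\ldots,n\}$ and $(k)=\{0,\ldots,k-1\}$, and logarithms are binary. A code
$\C\subseteq(k)^n$ is identified with the matrix whose rows are its words. The entry of the
word $c$ in column $u$ is $c(u)$, and $\C\vert_S$ is the set of restrictions of the words to
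$S\subseteq[n]$. The code $(i,j)$-\emph{shatters} $S$ if $\{i,j\}^S\subseteq\C\vert_S$. The
theorem of Sauer~\cite{Sa}, Perles and Shelah~\cite{Sh}, and Vapnik and Chervonenkis~\cite{VC}
has the following multivalued form.

\begin{thm}\label{thm:fs}{\rm[F\"uredi and Sali \cite{FS}]}\enskip
Fix positive integers $s_{i,j}$ for $0\le i<j\le k-1$. The largest code in $(k)^n$ which, for
all $i<j$, $(i,j)$-shatters no set of size $s_{i,j}$ has
$\Theta\big(n^{\sum(s_{i,j}-1)}\big)$ words.
\end{thm}

So the answer is the product of $\binom k2$ binary answers. Our subject is whether this remains
true when other configurations are forbidden.

A matrix is \emph{simple} if its rows are distinct. It \emph{avoids} $F$ if none of its
submatrices is a row and column permutation of $F$. Let $\forb(n,k,\F)$ be the maximum size of
a code in $(k)^n$ avoiding every member of $\F$. Put
$$\forb(n,\F)=\forb(n,2,\F),\qquad \forb^*(n,\F)=\max_{0\le m\le n}\forb(m,\F).$$
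For a 0-1 matrix $F$, substituting $i$ for 0 and $j$ for 1 gives the matrix $F(i,j)$, and
$\F(i,j)=\{F(i,j)\colon F\in\F\}$. Suppose that each $\F^{i,j}$ is a family of simple 0-1
matrices without constant columns. Give every pair of symbols its own block of coordinates, put
an extremal binary code on it, and concatenate the words in all possible ways. This is the
\emph{product construction} \cite{AGS,FS}, and it gives
\begin{equation}\label{eq:product}
\forb\Big(n,k,\bigcup_{i<j}\F^{i,j}(i,j)\Big)\ \ge\
\prod_{i<j}\forb\Big(\Big\lfloor n\Big/{\textstyle\binom k2}\Big\rfloor,\F^{i,j}\Big).
\end{equation}
F\"uredi and Sali stated (\ref{eq:product}) with one matrix for each pair, and asked whether it
gives the right order of magnitude for other lists of configurations. A positive answer would
reduce these multivalued problems to binary ones. (Matrices with constant columns behave
differently, see Ellis, Liu and Sali~\cite{ELS}.)

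The case when all the binary extremal functions are bounded is understood. Let $I_\ell$ be the
$\ell\times\ell$ identity matrix, and let $T_\ell$ have 1's on and above the diagonal and 0's
below it.

\begin{thm}\label{thm:al}{\rm[Balogh and Bollob\'as \cite{BB} for $k=2$, Anstee and Lu
\cite{AL}]}\enskip
There is a constant $M=M(k,\ell)$ such that a $k$-ary code avoiding $I_\ell(a,b)$ and
$T_\ell(a,b)$ for all $a\ne b$ has at most $M$ words.
\end{thm}

For recent bounds on $M$ see Hanneke and Shaeiri~\cite{HS}. In the next case a single pair of
symbols is allowed to grow. Define
$$\U_\ell=\big\{I_\ell(a,b),\,T_\ell(a,b)\colon a,b\in(k),\ a\neq b,\ \{a,b\}\ne\{0,1\}\big\}.$$
Anstee, Dawson, Lu and Sali \cite[Problem 1.5]{ADLS} asked whether
\begin{equation}\label{eq:adls}
\forb(n,3,\U_\ell\cup\F)=\Theta(\forb^*(n,\F))
\end{equation}
when $\F$ is a single 0-1 matrix, and they raised the question for finite families as well.
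They proved (\ref{eq:adls}) for submatrices of $T_{\ell/2}$ and for many matrices with two rows.
They also proved the upper bound for all finite $\F$ when one more matrix is forbidden, the one
with 0's below, 2's on and 1's above the diagonal. Our first theorem needs no additional
restriction.

\begin{thm}\label{thm:upper}
For all $k\ge3$, $\ell\ge2$ and $d\ge0$ there is a constant $\gamma$ with the following
property. Let $n\ge4$, and suppose that $\C\subseteq(k)^n$ avoids $\U_\ell$ and
$(0,1)$-shatters no set of size $d+1$. Then for some $S\subseteq[n]$
$$\big|\,\C\vert_S\cap\{0,1\}^S\big|\ \ge\ \frac{|\C|}{(\log n)^{\gamma}}.$$
\end{thm}

\begin{cor}\label{cor:adls}
Let $k\ge3$, $\ell\ge2$, and let $\F$ be any nonempty family of 0-1 matrices. There is a
constant $\gamma$ such that for $n\ge4$
$$\forb^*(n,\F)\ \le\ \forb(n,k,\U_\ell\cup\F)\ \le\ (\log n)^\gamma\,\forb^*(n,\F).$$
\end{cor}

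Thus the two sides of (\ref{eq:adls}) always have the same polynomial growth, including the
many cases in which this growth is unknown. The logarithmic factor is all that separates the
corollary from (\ref{eq:adls}), and we have not been able to remove it.

If $\forb(n,\F^{i,j})$ is bounded, then for large $\ell$ each of $I_\ell$, $T_\ell$ and their
complements contains a member of $\F^{i,j}$. So the corollary reduces the $k$-ary problem to the
binary one whenever only one pair has an unbounded extremal function. Our second theorem shows
that for three such pairs the reduction is false.

\begin{thm}\label{thm:lower}
For infinitely many integers $p$ there is a finite family $\F$ of simple 0-1 matrices without
constant columns such that $\forb(n,\F)=\Theta(n^p)$, while for every $k\ge3$
$$\forb\Big(n,k,\bigcup_{i<j}\F(i,j)\Big)=\Omega\Big(n^{(1+c)p\binom k2}\Big),
\qquad c=\frac1{19200}.$$
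\end{thm}

The right hand side of (\ref{eq:product}) is only $\Theta\big(n^{p\binom k2}\big)$ here. The
question of F\"uredi and Sali therefore has a negative answer for finite lists. Our list has
several matrices for each pair of symbols, and the case of a single matrix remains open. We have
not optimized $c$. The failure is of a different kind from that of the binary Anstee--Sali
conjecture \cite{ASW}, which concerns products of identity matrices, their complements and
triangular matrices. In (\ref{eq:product}) the factors are the true binary optima.

Section~\ref{sec:rank} contains the main tool for Theorem~\ref{thm:upper}, and the theorem is
proved in Section~\ref{sec:upper}. Theorem~\ref{thm:lower} is proved in
Section~\ref{sec:lower}, which can be read independently.

\section{A rank for partial 0-1 matrices}\label{sec:rank}
Let $A$ be a matrix with entries $0$, $1$ and $*$, not necessarily simple. For $a\in\{0,1\}$ let
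$\iota_a(A)$ be the maximum length of a sequence $(c_1,u_1),(c_2,u_2),\ldots$ of row-column
pairs such that
$$c_i(u_i)=*\quad\hbox{and}\quad c_i(u_j)=a\ \hbox{ for } j\ne i.$$
Let $h(A)$ be the maximum length of a sequence such that
$$c_i(u_i)\ne *\quad\hbox{and}\quad c_i(u_j)=*\ \hbox{ for } j<i.$$
In both cases the rows are automatically distinct, and so are the columns. The \emph{rank} of
$A$ is $\iota_0(A)+\iota_1(A)+h(A)$. None of the three terms increases when we pass to a
submatrix.

\begin{prop}\label{prop:rectangle}
There is an absolute constant $K$ with the following property. Let $A$ have rank at most $\rho$
and at most $N$ rows and columns altogether, where $N\ge2$. Put arbitrary nonnegative weights on
the entries different from $*$. Then some submatrix containing no $*$ carries at least a
$(K\log N)^{-\rho}$ fraction of the total weight.
\end{prop}

\begin{proof}
Let $t=\lceil\log_{7/6}(3N)\rceil$, and choose $K$ so that $280t\le K\log N$ for all $N\ge2$.
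We use induction on $\rho$. A matrix of rank 0 has no $*$, so let $\rho\ge1$. We may assume that
the total weight is 1. Rows and columns consisting of $*$'s only carry no weight and can be
deleted. After this every row and every column has an entry different from $*$.

Call a submatrix \emph{reduced} if its rank is at most $\rho-1$. Let $G$ be the bipartite graph
on the rows and the columns of $A$ whose edges are the $*$ entries.

\paragraph{Step 1: reduced submatrices.}
Fix a row $c$, and consider the submatrix formed by all rows and by the columns where $c$ has
$*$. Choose $u$ with $c(u)\ne*$. A sequence counted by $h$ in this submatrix can be lengthened
in $A$ by putting $(c,u)$ at its end. Hence the submatrix is reduced. Similarly, the rows having
$*$ in a fixed column form a reduced submatrix, the new pair now being put at the beginning.

If $c(u)=*$ and $a\in\{0,1,*\}$, let $Q(c,u,a)$ be the submatrix with rows
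$\{x\colon x(u)=a\}$ and columns $\{y\colon c(y)=a\}$. It is reduced too. For $a=*$ this follows
from the previous paragraph. For $a\in\{0,1\}$ the pair $(c,u)$ can be added to any sequence
counted by $\iota_a$ in $Q(c,u,a)$.

\paragraph{Step 2: rows that are close in $G$.}
Suppose that the rows $c$ and $c'$ have distance at most $2t$ in $G$. We claim that the columns
in which they differ, taken with all rows, can be covered by $7t$ reduced submatrices.

A column in which the ends of a path differ separates two consecutive rows of the path. So it
suffices to find 7 submatrices when $c$ and $c'$ have a common neighbour $u$. Take the columns
where $c$ has $*$, the columns where $c'$ has $*$, and the rows having $*$ in column $u$. If an
entry $(x,y)$ is still to be covered, then $x(u)=a\in\{0,1\}$ and $\{c(y),c'(y)\}=\{0,1\}$.
Hence it lies in $Q(c,u,a)$ or in $Q(c',u,a)$, and these are four more reduced submatrices. The
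same argument applies with rows and columns interchanged.

\paragraph{Step 3: one cluster.}
Let $P$ be a set of rows and columns inducing a connected subgraph of $G$ of diameter at most
$2t$. Suppose that the submatrix $A[P]$ has weight $\omega>0$. We claim that $A[P]$ has a
reduced submatrix of weight at least $\omega/(70t)$.

The set $P$ contains a row and a column, so it contains an edge $c_0u_0$ of $G$. Choose a row
$c$ and a column $u$ of $A[P]$ independently, with probabilities proportional to their weights
in $A[P]$. If $\Pr[c(u)\ne c_0(u)]\ge1/10$, then for some fixed $c$ the columns where $c$ and
$c_0$ differ carry weight at least $\omega/10$ in $A[P]$, and Step~2 gives the claim. The case
$\Pr[c(u)\ne c(u_0)]\ge1/10$ is symmetric.

Otherwise $\Pr[c(u_0)=c_0(u)]>0.8$. For $a\in\{0,1,*\}$ put $\alpha_a=\Pr[c(u_0)=a]$ and
$\beta_a=\Pr[c_0(u)=a]$. By independence $\sum_a\alpha_a\beta_a>0.8$, so $\alpha_a>0.8$ for some
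$a$. The sum is at most $\beta_a+(1-\alpha_a)$, whence $\beta_a>0.6$. The part of
$Q(c_0,u_0,a)$ inside $A[P]$ then has weight at least $(\alpha_a+\beta_a-1)\omega>0.4\,\omega$.

\paragraph{Step 4: forming the clusters.}
We use the standard ball growing method, see Awerbuch~\cite{Aw}. Give each row and each column
a \emph{mass} equal to its weight plus $1/N$. The total mass is at most 3. Pick a vertex of $G$,
and take the least $j\ge0$ such that the vertices at distance $j+1$ from it have at most $1/6$
of the mass of the ball of radius $j$. This ball has mass at least $(7/6)^j/N$, so $j\le t$.
Declare the ball a cluster, discard the vertices at distance $j+1$, and repeat in the remaining
graph.

No edge of $G$ joins two different clusters. The discarded mass is at most $1/2$, so the entries
whose row and column both belong to clusters have weight at least $1/2$.

Suppose that weight at least $1/4$ lies on entries whose row and column are in different
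clusters. Colour the clusters red and blue independently at random. The red rows and the blue
columns form a submatrix without $*$, and its expected weight is at least $1/16$. This is
enough.

Otherwise weight at least $1/4$ lies inside the clusters. In each cluster of positive weight
apply Step~3 and then the induction hypothesis. Take all the rows and all the columns selected
in this way. They form a submatrix without $*$, since there are no edges between clusters. Its
weight is at least $(K\log N)^{-(\rho-1)}/(280t)\ge(K\log N)^{-\rho}$.
\end{proof}

For a code $\C$ let $A(\C)$ be the matrix obtained by replacing every symbol other than 0 and 1
by $*$.

\begin{prop}\label{prop:rank}
If $\C\subseteq(k)^n$ avoids $\U_\ell$, then the rank of $A(\C)$ is bounded by a function of $k$
and $\ell$.
\end{prop}

\begin{proof}
The pigeonhole principle, applied to the original symbols on the diagonal, gives
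$\iota_0,\iota_1\le(k-2)(\ell-1)$. Suppose that $h$ is large. By the pigeonhole principle and
Ramsey's theorem, $\C$ contains a $2\ell\times2\ell$ configuration with one symbol $a\in\{0,1\}$
on the diagonal, one symbol $b\ge2$ below it and one symbol $e$ above it. If $e=b$, it contains
$I_\ell(b,a)$. If $e\ne b$, its odd rows and even columns form $T_\ell(b,e)$. Both matrices
belong to $\U_\ell$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}
Proposition~\ref{prop:rectangle} yields 0-1 submatrices with many rows, but the rows may become
equal when columns are deleted. We prevent this by nearly identifying each word through a
bounded number of its 0 and 1 entries.

An \emph{assignment} is a function $\sigma$ from a subset of $[n]$ to $\{0,1\}$, and $|\sigma|$
is the size of its domain. Let $\C_\sigma$ be the set of words of $\C$ that agree with $\sigma$.
The next proof adapts the exchange argument of Chen, Cheng and Tang~\cite{CCT} for teaching sets
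of binary codes. What has to be added is the choice of the block $X$, which keeps the other
symbols out of the exchange.

\begin{prop}\label{prop:teach}
There is a constant $L=L(k,\ell,d)$ such that every nonempty code $\C$ satisfying the hypotheses
of Theorem~\ref{thm:upper} has an assignment $\sigma$ with $|\sigma|\le L$ and
$1\le|\C_\sigma|\le M(k,\ell)$.
\end{prop}

\begin{proof}
If $d=0$, no column contains both 0 and 1. Then $\C$ avoids all the matrices of
Theorem~\ref{thm:al}, and the empty assignment will do.

Let $d\ge1$ and $L_0=2k\ell\cdot d2^d$. Among the assignments with $|\sigma|\le L_0$ and
$\C_\sigma\ne\emptyset$ choose one that minimizes $|\C_\sigma|$. By induction on $d$ it is
enough to show that $\C_\sigma$ does not $(0,1)$-shatter any $d$-set. Suppose that it
$(0,1)$-shatters $Y$, where $|Y|=d$. Then $Y$ is disjoint from the domain of $\sigma$. Also
$|\sigma|=L_0$, for otherwise we could make $\C_\sigma$ smaller by fixing a coordinate of $Y$.

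Split the domain of $\sigma$ into $2k\ell$ blocks of size $d2^d$. We claim that for some block
$X$
\begin{equation}\label{eq:block}
\hbox{every word of $\C$ that agrees with $\sigma$ outside $X$ has only 0's and 1's on $X$.}
\end{equation}
If not, then for each block $X$ choose a word $c_X$ that agrees with $\sigma$ outside $X$, and a
column $u_X\in X$ with $c_X(u_X)\ge2$. The pair $(\sigma(u_X),c_X(u_X))$ takes the same value
$(a,b)$ for $\ell$ of the blocks. The corresponding words and columns form
$I_\ell(a,b)\in\U_\ell$, which proves the claim.

Fix $X$ satisfying (\ref{eq:block}) and let $u\in X$. The code $\C$ does not $(0,1)$-shatter
$Y\cup\{u\}$, although every 0-1 pattern with $\sigma(u)$ in column $u$ occurs. So there is
$\tau_u\in\{0,1\}^Y$ such that no word of $\C$ has $\tau_u$ on $Y$ and $1-\sigma(u)$ in column
$u$. Choose $X'\subseteq X$ of size $d$ on which $\tau_u$ is the same pattern $\tau$.

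Obtain $\sigma'$ from $\sigma$ by removing $X'$ from the domain and adding $\tau$. Then
$|\sigma'|=L_0$. By (\ref{eq:block}) a word of $\C_{\sigma'}$ has only 0's and 1's on $X'$, so
by the choice of $\tau$ it agrees with $\sigma$ there. Hence
$\C_{\sigma'}=\C_\sigma\cap\C_\tau$. This is a nonempty proper subset of $\C_\sigma$, a
contradiction.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:upper}.}\enskip
Apply Proposition~\ref{prop:teach}, remove one word of $\C_\sigma$ from the code, and repeat.
This orders the words of $\C$ and gives each word $c$ an assignment $\sigma_c$ with
$|\sigma_c|\le L$. The word $c$ agrees with $\sigma_c$, and among $c$ and the words after it at
most $M$ do. Choose $L'\le L$ so that the set $R_0$ of words with $|\sigma_c|=L'$ has size at
least $|\C|/(L+1)$. For $c\in R_0$ list the domain of $\sigma_c$ as
$u_1(c),\ldots,u_{L'}(c)$.

A code that $(a,b)$-shatters an $\ell$-set contains $I_\ell(a,b)$. So Theorem~\ref{thm:fs}
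gives $N:=n+|\C|\le n^{O(1)}$. Let $\rho$ be the bound of Proposition~\ref{prop:rank} and put
$\delta=(K\log N)^{-\rho}$.

For $j=1,\ldots,L'$ put weight 1 on the entries $(c,u_j(c))$ with $c\in R_{j-1}$, and weight 0
on all other entries. Proposition~\ref{prop:rectangle} gives a set $R_j\subseteq R_{j-1}$ of
size at least $\delta|R_{j-1}|$ and a set $S_j$ of columns with the following property: each
$c\in R_j$ has only 0's and 1's on $S_j$, and $u_j(c)\in S_j$.

Let $S=S_1\cup\dots\cup S_{L'}$. Every $c\in R_{L'}$ is a 0-1 vector on $S$, and $S$ contains the
domain of $\sigma_c$. If several words of $R_{L'}$ coincide on $S$, they all agree with the
assignment of the first of them, so there are at most $M$ of them. Consequently
$$\big|\,\C\vert_S\cap\{0,1\}^S\big|\ \ge\ \frac{\delta^{L}\,|\C|}{(L+1)M}\ \ge\
\frac{|\C|}{(\log n)^\gamma}$$
for a suitable $\gamma=\gamma(k,\ell,d)$. \hfill$\Box$

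\paragraph{Proof of Corollary~\ref{cor:adls}.}\enskip
Every member of $\U_\ell$ has a nonconstant column containing a symbol other than 0 and 1. So a
binary code avoiding $\F$ can be padded with columns of 2's to a code avoiding
$\U_\ell\cup\F$. This is the lower bound.

For the upper bound fix $F\in\F$. If $d$ is large, a code that $(0,1)$-shatters a $(d+1)$-set
contains $F$. Hence Theorem~\ref{thm:upper} applies to any code $\C$ avoiding $\U_\ell\cup\F$.
The binary code $\C\vert_S\cap\{0,1\}^S$ avoids $\F$, so it has at most $\forb^*(n,\F)$ words.
\hfill$\Box$

\section{Beating the product construction}\label{sec:lower}
We shall build a ternary code whose words are triples of cliques in an edge-coloured complete
graph. The three cliques of a word have the same vector $z$ of edge colours. Each clique is
written with two symbols, and the third symbol is placed on a set of columns depending on $z$.
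A two-symbol submatrix must keep away from these entries. For the submatrices that we forbid,
this leaves room for only a few values of $z$, and a few colours span a sparse graph.

Fix an integer $D\ge1$ and put
$$r=400D+1,\qquad p=r-D,\qquad E=\binom r2=200Dr,\qquad s=\frac ED=200r,$$
$$w=21D,\qquad R=(D+2w)r=43Dr,\qquad t=20(2wE+s).$$
Implied constants in this section may depend on $D$ and $k$.

\paragraph{The forbidden family.}\enskip
Call a set of columns of a 0-1 matrix \emph{large} if it is $(0,1)$-shattered and has more than
$p$ elements. Consider the following two properties of a matrix.
\begin{itemize}
\item[(A)] There are large sets $S_1,\ldots,S_w$ with
$|S_i\setminus(S_1\cup\dots\cup S_{i-1})|>p$ for every $i$.
\item[(B)] The graph in which two columns are adjacent when they lie in a common large set
contains the complete bipartite graph $K_{s,t}$.
\end{itemize}
Let $\F$ consist of the matrix of all $2^{r+1}$ 0-1 rows of length $r+1$, together with all
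simple 0-1 matrices that have at most $r(w+st)$ columns, have no constant column, and satisfy
both (A) and (B). The family is finite, and it is invariant under exchanging 0 and 1.

\begin{prop}\label{prop:binary}
$\forb(n,\F)=\Theta(n^p)$.
\end{prop}

\begin{proof}
The words with at most $p$ ones form a code without large sets, which gives the lower bound.

For the upper bound we use two known facts. The first is Pajor's theorem~\cite{Pa} that a binary
code $\mathcal B$ shatters at least $|\mathcal B|$ sets. The second, due to Alon and
Shikhelman~\cite{AS}, is that for $1\le j\le s$ a $K_{s,t}$-free graph on $n$ vertices has
\begin{equation}\label{eq:cliques}
O\Big(n^{\,j-\binom j2/s}\Big)
\end{equation}
cliques of size $j$. We recall its short proof, by induction on $j$ for all $s$ at once. The
case $j=1$ is trivial. For $j\ge2$ the neighbourhoods are $K_{s-1,t}$-free, so a vertex $v$ lies
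in $O(\deg(v)^\lambda)$ cliques, where $\lambda=j-1-\binom{j-1}2/(s-1)\in(0,s]$. Counting stars
gives $\sum_v\deg(v)^s=O(n^s)$. By H\"older's inequality
$\sum_v\deg(v)^\lambda=O(n^{1+\lambda-\lambda/s})$, which is (\ref{eq:cliques}).

Let $\mathcal B\subseteq\{0,1\}^n$ avoid $\F$. By Pajor's theorem it suffices to show that
$\mathcal B$ has $O(n^p)$ large sets. Each of them has at most $r$ elements. The code cannot
satisfy both (A) and (B). Indeed, both properties would be witnessed by at most $w+st$ large
sets, and the projection to their union would be a member of $\F$.

If (A) fails, take a maximal sequence of the kind described there. Its union $Y$ has at most
$wr$ elements, and every large set has at most $p$ elements outside $Y$. So there are $O(n^p)$
large sets.

If (B) fails, the large sets are cliques of size at most $r$ in a $K_{s,t}$-free graph. The
exponent in (\ref{eq:cliques}) increases with $j$ for $j\le r$, and at $j=r$ it equals
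$r-E/s=p$.
\end{proof}

\begin{prop}\label{prop:ternary}
There is a code in $(3)^n$ with $\Omega(n^{3p+D/4})$ words that avoids $\F(i,j)$ for all
$i\ne j$.
\end{prop}

\begin{proof}
Constant columns can be added freely, so assume that $n=3rm$ with $m$ large. Let $V$ be the
union of disjoint $m$-sets $V_1,\ldots,V_r$, called the \emph{parts}, and let
$U=V_1\cup\dots\cup V_D$. Choose a prime $q$ with $m^{1.1/s}\le q\le2m^{1.1/s}$. Then
\begin{equation}\label{eq:q}
q^E=\Theta(m^{1.1D}),\qquad q^R=\Theta(m^{0.2365D}).
\end{equation}

\paragraph{The colouring.}
Colour the pairs of $V$ independently and uniformly by elements of $\mathbb F_q$. The expected
number of copies of $K_{s,t}$ using at most $2wE$ colours is at most
$$(rm)^{s+t}\,q^{2wE}\,(2wE/q)^{st}=O\big(m^{s+2wE-t/10}\big)=o(1).$$
So we can fix a colouring $\chi$ such that
\begin{equation}\label{eq:colours}
\hbox{every $K_{s,t}$ on $V$ uses more than $2wE$ colours.}
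\end{equation}
A \emph{transversal} is a set $v=\{v_1,\ldots,v_r\}$ with $v_i\in V_i$. Its \emph{label} is the
vector $(\chi(v_iv_j))_{i<j}\in\mathbb F_q^E$.

\paragraph{The sets $W(z)$.}
For each $z\in\mathbb F_q^E$ form a set $W(z)$ by taking all of $V\setminus U$, and each element
of $U$ with probability $m^{-1/10}$, all choices being independent. A transversal with label $z$
is \emph{good} if it is contained in $W(z)$. We require that
\begin{equation}\label{eq:windows}
\hbox{every $w$-subset of $U$ is contained in $W(z)$ for fewer than $2w$ values of $z$.}
\end{equation}
Since $w/10=2.1D$, the probability that this fails is at most
$$(Dm)^w\,q^{2wE}\,m^{-2w^2/10}=O\big(m^{w-2wD}\big)=O(m^{-w}).$$
The expected number of good transversals is $m^{r-D/10}$, and the outcomes violating
(\ref{eq:windows}) contribute only $O(m^{r-w})$ to it. Fix an outcome that satisfies
(\ref{eq:windows}) and has at least $\frac12m^{r-D/10}$ good transversals.

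\paragraph{The labels used.}
Evaluating the polynomials of degree less than $E-R$ at $E$ distinct points of $\mathbb F_q$
gives a Reed--Solomon code in $\mathbb F_q^E$ with $q^R$ cosets. Let $Z$ be a coset containing
the labels of at least $\frac12m^{r-D/10}q^{-R}$ good transversals. Then $|Z|=q^{E-R}$, and
\begin{equation}\label{eq:distance}
\hbox{two distinct members of $Z$ differ in more than $R$ positions.}
\end{equation}

\paragraph{The code.}
The columns are the pairs $(u,a)\in V\times(3)$, and symbols are added modulo 3. Let
$(v^0,v^1,v^2)$ be any triple of good transversals with a common label $z\in Z$. It defines a
word $c$, also said to have label $z$, by
$$c(u,a)=\begin{cases}
a+1&\hbox{if }u\in v^a,\\
a&\hbox{if }u\in W(z)\setminus v^a,\\
a+2&\hbox{if }u\notin W(z).
\end{cases}$$
Let $\C$ be the set of these words. Different triples give different words. If $f(z)$ is the
number of good transversals with label $z$, then convexity and (\ref{eq:q}) give
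$$|\C|=\sum_{z\in Z}f(z)^3\ \ge\ \frac{\big(\sum_{z\in Z}f(z)\big)^3}{|Z|^2}
\ \ge\ \frac18\,m^{3r-0.3D}q^{-2E-R}=\Omega\big(m^{3p+0.2635D}\big).$$

It remains to show that $\C$ avoids $\F(a,a+1)$ for each $a\in(3)$. By the symmetry of $\F$ this
covers all ordered pairs of symbols. Fix $a$. Call the columns $(u,a)$ \emph{main} columns and
the others \emph{side} columns.

\paragraph{The shattered sets.}
We claim that if $\C$ $(a,a+1)$-shatters a set $S$ with $|S|>p$, then $S$ consists of main
columns from distinct parts.

The main columns of $S$ do come from distinct parts, because some word has $a+1$ in all of them.
Consider a side column, and a word with label $z$ whose entry there is $a$ or $a+1$. In the
column $(u,a+1)$ this entry is $a+1$ exactly when $u\in W(z)$. In the column $(u,a+2)$ it is $a$
exactly when $u\in W(z)$. It follows that the side columns of $S$ correspond to distinct
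elements of $U$, and that every subset of these elements is cut out by some $W(z)$. If there
were more than $2w$ of them, then $w$ of them would lie in $W(z)$ for at least $2^{w+1}>2w$
values of $z$, contrary to (\ref{eq:windows}).

Hence the main columns of $S$ miss at most $D+2w$ parts. Among the words having $a+1$ in all
these columns, the position $ij$ of the label is fixed unless $V_i$ or $V_j$ is missed. This
leaves at most $(D+2w)r=R$ positions, so by (\ref{eq:distance}) all these words have the same
label. They cannot then take both values $a$ and $a+1$ in a side column. As $S$ is shattered, it
has no side column, and the claim follows.

\paragraph{Avoiding $\F$.}
By the claim no set of size $r+1$ is $(a,a+1)$-shattered. Suppose that $\C$ contains a copy of
$F(a,a+1)$, where $F$ satisfies (A) and (B). The claim applies to every large set of the copy.

Only $p$ parts lie outside $U$. So each set $S_i$ in (A) contributes a new main column $(u,a)$
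with $u\in U$, and we obtain $w$ elements of $U$. The symbol $a+2$ does not occur in the copy,
so these elements lie in $W(z)$ for the label $z$ of every row of the copy. By
(\ref{eq:windows}) the rows of the copy have fewer than $2w$ different labels.

If $(u,a)$ and $(u',a)$ lie in a common large set, some row of the copy has $a+1$ in both
columns. Then $\chi(uu')$ is one of the $E$ entries of the label of this row. So (B) gives a
$K_{s,t}$ on $V$ using fewer than $2wE$ colours. This contradicts (\ref{eq:colours}).
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lower}.}\enskip
The binary bound is Proposition~\ref{prop:binary}. Take a maximal collection of edge-disjoint
triangles in the complete graph on $(k)$. By Mantel's theorem at most $k^2/4$ pairs are left
uncovered, so there are at least $k(k-2)/12\ge\binom k2/12$ triangles.

Divide the coordinates into nearly equal blocks, one for each triangle and one for each
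uncovered pair. On the block of a triangle use the code of Proposition~\ref{prop:ternary}, and
on the block of a pair use an extremal binary code avoiding $\F$, in each case written with the
corresponding symbols. Take the product of these codes.

Let $F\in\F$. As $F$ has no constant column, a copy of $F(i,j)$ must lie in the only block that
uses both $i$ and $j$. As $F$ is simple, it would occur in the code of that block, which is
impossible. Since $D\ge p/400$, the product has $\Omega(n^\theta)$ words with
$$\theta= p\binom k2+\frac D4\cdot\frac1{12}\binom k2\ \ge\
\Big(1+\frac1{19200}\Big)\,p\binom k2.\eqno\Box$$

\section{Open problems}
The first problem is whether the logarithmic factor in Corollary~\ref{cor:adls} is needed. It
enters our proof only through the radius of the clusters in Proposition~\ref{prop:rectangle}. If
that proposition held with a fraction depending on $\rho$ alone, then (\ref{eq:adls}) would
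follow for all families.

Join two symbols $i$ and $j$ if $\forb(n,\F^{i,j})$ is unbounded. The reduction to binary codes
gives the right exponent when this graph is a single edge, and it can fail when the graph is a
triangle. Does it give the right exponent for finite families whenever the graph is
triangle-free? Does it always do so when each $\F^{i,j}$ is a single matrix?

Finally, we do not know how far (\ref{eq:product}) can be from the truth. Is there an absolute
constant $C$ such that, for finite families with $\forb(n,\F^{i,j})=O(n^{p_{i,j}})$, the left
hand side of (\ref{eq:product}) is $O\big(n^{C\sum p_{i,j}}\big)$? By Theorem~\ref{thm:lower}
such a constant must be larger than 1.

\end{document}
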